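\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Independence Is Least Favorable for Likelihood Ratio Scans: A \v{S}id\'ak Inequality for Overlapping Windows With Applications in Whole Genome Association Studies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Genome-wide scans test a very large number of overlapping windows of variants. Their thresholds are usually simulated from the linkage disequilibrium (LD) of the study at hand. We prove that for the quadratic likelihood ratio scan, the exact worst case over all LD is the absence of LD. For every Gaussian covariance matrix and every choice of critical values, the probability that some window exceeds its critical value is largest when the variants are independent. The inequality holds for any number of variants and all window lengths, with no condition on eigenvalues or on the range of dependence. It extends \v{S}id\'ak's inequality from single coordinates to overlapping windows. Hence one set of thresholds, computed without genotypes, strongly controls the family-wise error rate under every LD, and this calibration cannot be improved. We also give an analytic finite sample bound on the significance level, and a version of the scan that attains the sharp detection boundary at all window lengths. Examples show that the inequality fails for general families of subsets and for the unadjusted sum of squared scores.
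\end{abstract}

\section{Introduction}

Much of the variation found by whole genome sequencing lies outside genes, where there is no natural unit for a set-based association test. Scan statistics address this by testing all windows of consecutive variants. They must then correct for a search over windows that are dependent for two reasons. Neighboring windows share most of their variants, and distinct variants are correlated through linkage disequilibrium (LD).

Li, Liu and Lin (2017) introduced Q-SCAN, which scans the standardized sum of squared score statistics and so allows for effects of both signs. They showed that its null maximum is asymptotic to $\sqrt{2\log p}$, where $p$ is the number of variants. This result assumes bounded eigenvalues, $M$-dependence and windows much longer than $\log p$. It is not precise enough to set a threshold, so they simulate the whole scan from the estimated LD. They left open the problems of finding an analytic significance level and of allowing general correlation. Zhang, Wang and Yao (2023) replace scanning by binary search and weaken the dependence assumption. Their calibration also uses simulation from the study's genotypes, and its guarantee is asymptotic.

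For single variants the problem has a classical solution. \v{S}id\'ak (1967) and Khatri (1967) proved that the probability of a centered Gaussian rectangle is smallest under independence. The threshold for independent tests is therefore valid under every correlation. The Gaussian correlation inequality of Royen (2014) extends this to chi-square statistics on disjoint groups. See Assouline, Chor and Sadovsky (2024) and Courtade (2026) for refinements, and Jin, Ke and Wang (2026) for applications to testing. For a scan, however, the resulting product bound treats two windows that differ by one variant as independent, so it discards the overlap. To our knowledge, no inequality that retains the overlap has been available.

In this paper we prove one. The statistic of a window is its Gaussian likelihood ratio statistic, that is, the sum of squared scores after whitening within the window. We show that the joint distribution function of all these statistics is smallest, at every point, when there is no LD. The worst-case significance level of the scan is thus exactly that of moving sums of independent $\chi^2_1$ variables. For this statistic, the result answers both questions of Li, Liu and Lin in finite samples.

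The proof removes the correlation of one variant at a time and uses Anderson's (1955) inequality. This plan goes back to \v{S}id\'ak (1968) and Jogdeo (1970). In their setting the variant enters one constraint. In ours it enters many, and they all move as the correlation changes. The new step is an identity that splits the effect of this motion into terms with log-concave weights, each of which has the required sign.

Section 2 defines the model and the procedure. Section 3 states the inequality and its consequences for thresholds and power. Section 4 gives two examples that limit its scope, and Section 5 discusses open problems. All proofs are in the Appendix.

\section{The Statistical Model and the Likelihood Ratio Scan}

\subsection{Summary Statistics}

We use the model of Li, Liu and Lin (2017). The score statistics of $p$ ordered variants satisfy
\[
U=(U_1,\dots,U_p)^T\sim N(\mu,\Sigma),
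\]
where $\mu$ is unknown and the LD matrix $\Sigma$ is any positive semidefinite matrix. It may be singular, as it is when there are more variants than subjects. The model is exact for a normal trait with known error variance, and is the usual large sample approximation for other traits. If the vector of suitably scaled variant effects in a linear model is $\beta$, then $\mu=\Sigma\beta$.

For $I\subseteq\{1,\dots,p\}$, let $U_I$, $\mu_I$ and $\Sigma_I$ be the corresponding subvectors and submatrix. A \emph{window} is a nonempty set of consecutive indices. We wish to find windows with $\mu_I\neq0$.

\subsection{The Scan Statistic}

With $\Sigma_I^+$ denoting the Moore--Penrose inverse, define
\[
T(I)=U_I^T\Sigma_I^{+}U_I,\qquad T^0(I)=(U_I-\mu_I)^T\Sigma_I^{+}(U_I-\mu_I).
\]
When $\Sigma_I$ is nonsingular, $T(I)$ is twice the log likelihood ratio for testing $\mu_I=0$ from $U_I$. It then has the noncentral $\chi^2_{|I|}$ distribution with noncentrality
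\[
\delta(I)=\mu_I^T\Sigma_I^{-1}\mu_I .
\]
Computing $T(I)$ requires only the LD inside $I$. The standardized statistic
\[
\widetilde Q(I)=\frac{T(I)-|I|}{\sqrt{2|I|}}
\]
equals the Q-SCAN statistic when $\Sigma$ is the identity.

Let $\xi_1,\dots,\xi_p$ be independent $N(0,1)$ variables, and put
\[
S(I)=\sum_{j\in I}\xi_j^2 .
\]
Without LD, the collection $\{T^0(I)\}$ has the same law as $\{S(I)\}$.

\subsection{A Threshold That Does Not Depend on LD}

The procedure has two steps.
\begin{description}
\item[Step 1.] Choose critical values $t_1,\dots,t_p\in(0,\infty]$ such that
\begin{equation}\label{cal}
\P\{S(I)>t_{|I|}\text{ for some window }I\}\le\alpha .
\end{equation}
\item[Step 2.] Report the windows with $T(I)>t_{|I|}$.
\end{description}
Setting $t_\ell=\infty$ excludes the length $\ell$ from the search. Step 1 uses no data. It can be tabulated once, or carried out with the formula in Theorem \ref{analytic}. The reported windows may be thinned to disjoint ones by the greedy rule of Jeng, Cai and Li (2010), which cannot increase the family-wise error rate.

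\section{Properties of the Likelihood Ratio Scan}

\subsection{Independence Is Least Favorable}

We state the inequality for any family $\mathcal F$ of subsets of $\{1,\dots,p\}$ that satisfies the following condition.
\begin{itemize}
\item[(A)] For every $j$, the sets $I\cap\{1,\dots,j\}$ with $j\in I\in\mathcal F$ are totally ordered by inclusion.
\end{itemize}
The family of all windows satisfies (A), because these intersections are windows ending at $j$. So does any family in which two sets are either nested or disjoint, such as genes with nested allele frequency cutoffs. So do the descending paths of a rooted tree, if ancestors are numbered before descendants. Up to relabeling, these are the totally balanced hypergraphs (Brouwer and Kolen 1980), although we do not use this fact.

\begin{theorem}\label{main}
Let $\mathcal F$ satisfy (A). For every positive semidefinite $\Sigma$ and all real numbers $t_I$,
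\begin{equation}\label{ineq}
\P\{T^0(I)\le t_I\text{ for all }I\in\mathcal F\}\ \ge\ \P\{S(I)\le t_I\text{ for all }I\in\mathcal F\}.
\end{equation}
Equality holds when $\Sigma$ is diagonal and nonsingular.
\end{theorem}

If $\mathcal F$ consists of singletons, (\ref{ineq}) is the \v{S}id\'ak--Khatri inequality. If the sets are disjoint, it follows from Royen's inequality. When the sets overlap, the right side is no longer a product, and it carries the full benefit of the overlap.

\begin{corollary}\label{fwer}
Suppose that (\ref{cal}) holds. For every $\mu$ and $\Sigma$, with probability at least $1-\alpha$,
\[
(U_I-\mu_I)^T\Sigma_I^+(U_I-\mu_I)\le t_{|I|}\qquad\text{for all windows }I .
\]
In particular, the probability of reporting any window with $\mu_I=0$ is at most $\alpha$. Conversely, critical values that control this error rate for every $\Sigma$ must satisfy (\ref{cal}).
\end{corollary}

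The first statement is Theorem \ref{main}, and the converse follows by taking $\mu=0$ and $\Sigma$ equal to the identity. The corollary gives confidence ellipsoids that remain valid after any window has been selected from the data.

Since $\Sigma$ is arbitrary, the same critical values serve other purposes. If $\Sigma$ is invertible, we may apply the corollary to $\Sigma^{-1}U\sim N(\beta,\Sigma^{-1})$. This tests $\beta_I=0$ with adjustment for all other variants, and so distinguishes effects in a window from associations induced by LD. The coordinates of $U$ may also be weighted burden scores or principal components of consecutive genomic elements.

\subsection{Bounds of the Threshold}

Let $h_\Sigma(\alpha)$ be the smallest $h$ such that, when $\mu=0$,
\[
\P\Big\{\max_{L_{\min}\le|I|\le L_{\max}}\widetilde Q(I)>h\Big\}\le\alpha ,
\]
where the maximum is over windows. This is the threshold that simulation from the true LD would estimate. Let $h_0(\alpha)$ be its value for the identity matrix. The next theorem shows that little is lost by using $h_0$ when windows are long compared with the range of LD.

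\begin{theorem}\label{sandwich}
For every $\Sigma$, we have $h_\Sigma(\alpha)\le h_0(\alpha)$. If $\Sigma$ is nonsingular, $\Sigma_{jk}=0$ for $|j-k|>M$, and $\alpha+2/p<1$, then also
\[
h_\Sigma(\alpha)\ \ge\ h_0(\alpha+2/p)-\frac{4\sqrt{3M\log p}+6\log p}{\sqrt{2L_{\min}}}.
\]
\end{theorem}

We next give an analytic bound on the significance level. For $v>1$, let
\[
R_v(\ell,t)=\frac{t}{2}\Big(1-\frac1v\Big)-\frac{\ell}{2}\log v,\qquad
D(v)=\frac12\Big(\log v-1+\frac1v\Big).
\]
Write $\varphi(w)=e^w-1-w$ and $w_+=\max(w,0)$. For a finite measure $\nu$ on $(1,\infty)$, define
\[
B_\nu(\ell,t)=\int\varphi\big(R_v(\ell,t)_+\big)\,\nu(dv).
\]

\begin{theorem}\label{analytic}
For every $\Sigma$, every finite measure $\nu$ and every $b>0$,
\begin{equation}\label{bound}
\P\Big\{\max_{I}B_\nu\big(|I|,T^0(I)\big)>b\Big\}\le\frac pb\int D(v)\,\nu(dv),
\end{equation}
where the maximum is over all windows.
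\end{theorem}

For $\nu\ne0$, the function $B_\nu(\ell,\cdot)$ is continuous and is strictly increasing where it is positive. Hence any given critical values have family-wise error rate at most
\[
\frac{p\int D\,d\nu}{\min_{\ell:\,t_\ell<\infty} B_\nu(\ell,t_\ell)} .
\]
This requires only one-dimensional integrals, and $\nu$ is free to be optimized. For independent data and a single $v$, bounds of this kind belong to the theory of the CUSUM procedure (Lorden 1971; Siegmund 1985; Baron and Malov 2025). Theorem \ref{main} is what makes the bound valid under LD.

\subsection{The Detection Boundary}

Let $\nu_*$ be the image of the measure $4e^{-2u}(1+u)^{-2}\,du$ on $(0,\infty)$ under the map $v=1+e^u/\sqrt p$. Since $D(v)\le(v-1)^2/4$, we have $p\int D\,d\nu_*\le1$. By Theorem \ref{analytic}, the scan that reports $I$ when
\begin{equation}\label{adaptive}
B_{\nu_*}\big(|I|,T(I)\big)>1/\alpha
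\end{equation}
has family-wise error rate at most $\alpha$ for every $\Sigma$. It needs no choice of $L_{\min}$ or $L_{\max}$. Define
\[
\kappa(x)=\tfrac12\{x-\log(1+x)\},\qquad x\ge0 .
\]

\begin{theorem}\label{power}
Fix $\alpha,\epsilon\in(0,1)$. Let $\ell$, $\mu$ and $\Sigma$ vary with $p$, and suppose that $\lambda=\log(p/\ell)\to\infty$.
\begin{itemize}
\item[(a)] Let $I$ be a window of length $\ell$ with $\Sigma_I$ nonsingular. If $\ell\,\kappa(\delta(I)/\ell)\ge(1+\epsilon)\lambda$, then (\ref{adaptive}) reports $I$ with probability tending to one.
\item[(b)] Suppose there are $N$ mutually uncorrelated windows of length $\ell$, each with nonsingular covariance matrix, where $\log N\ge(1-o(1))\lambda$. Consider the alternatives $\mu=\Sigma\beta$ in which $\beta$ is supported on one of these windows $I$ and $\ell\,\kappa(\delta(I)/\ell)\ge(1-\epsilon)\lambda$. Every level $\alpha$ test of $\mu=0$ has worst-case power at most $\alpha+o(1)$ against them.
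\end{itemize}
\end{theorem}

The condition in (b) holds for $M$-dependent scores with nonsingular windows whenever $\log(1+M/\ell)=o(\lambda)$. In that case the boundary $\ell\kappa(\delta/\ell)=\log(p/\ell)$ is the same for all LD. It is $\delta\sim2\sqrt{\ell\lambda}$ for $\ell\gg\lambda$, and $\delta\sim2\lambda$ for $\ell\ll\lambda$. In the first regime, without LD and with $\log\ell=o(\log p)$, this shows that the constant in Condition (D) of Li, Liu and Lin cannot be lowered. Both rates are familiar for independent noise (Cai and Yuan 2014), as is the penalty $\log(p/\ell)$ (D\"umbgen and Spokoiny 2001). The proof of Theorem \ref{power} uses standard methods. We include it to show that the LD-free calibration costs no power to first order.

\section{Two Examples}

\subsection{The Structure of the Family Matters}

If $\mu=0$ and $\Sigma$ is nonsingular, then
\[
\operatorname{cov}\{T(I),T(J)\}\ge2|I\cap J|=\operatorname{cov}\{S(I),S(J)\}
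\]
for all subsets $I$ and $J$. By analogy with Slepian's inequality, one might expect (\ref{ineq}) to hold for every family. It does not.

Take $\mathcal F=\{\{1,2\},\{1,3\},\{2,3\}\}$ and a common threshold $t\downarrow0$. Each side of (\ref{ineq}) is asymptotic to $(t/2\pi)^{3/2}$ times the volume of an intersection of three unit cylinders in $\R^3$. Under independence the axes are orthogonal, and the volume is the classical $16-8\sqrt2>4.68$.

Now let $U_j=\langle e_0+\eta w_j,X\rangle$. Here $X$ is standard normal in $\R^3$, $e_0$ is a unit vector, and $w_1,w_2,w_3$ are the vertices of a centered equilateral triangle in $e_0^\perp$. As $\eta\downarrow0$, the axes become coplanar and meet at $60$ degrees. The section at height $x$ along $e_0$ is then a regular hexagon of area $2\sqrt3(1-x^2)$. The volume tends to $8/\sqrt3<4.62$. So (\ref{ineq}) fails for small $\eta$ and $t$.

\subsection{Whitening Matters}

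Consider the original Q-SCAN statistic on windows of length $L$, where $L/\log p\to\infty$ and $\log L=o(\log p)$. Without LD, its null maximum is $(1+o_p(1))\sqrt{2\log p}$ (Li, Liu and Lin 2017, Theorem 1). Suppose instead that the variants form independent blocks of $L$ identical variants. On each block the statistic has the law of $(\chi^2_1-1)/\sqrt2$, so the maximum is at least $(1+o_p(1))\sqrt2\log p$. A threshold for that statistic that is valid under every LD must therefore be of a larger order than the threshold for independent variants.

\section{Discussions}

We have shown that the worst-case significance level of the likelihood ratio scan is attained without LD. The result does not depend on the genetic interpretation. It applies equally to a Gaussian time series with arbitrary known autocovariance, and to a search over contiguous submodels of a regression with arbitrary design.

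The error control survives two common modifications. If $\Sigma_I$ is replaced by a larger positive definite matrix, such as a ridge version, then $T^0(I)$ can only decrease. If an unknown scale factor of $\Sigma$ is estimated independently of $U$, we can condition on the estimate and apply Theorem \ref{main} with rescaled thresholds.

There are also limits. Our results concern the whitened statistic, which may be less powerful than Q-SCAN when the signal lies along leading principal components of a window. Variants that are linearly dependent within a window make the procedure conservative. We have assumed Gaussian scores, which can be a poor approximation for very rare variants and unbalanced binary traits. We have not carried out numerical comparisons.

Two mathematical questions remain. We do not know exactly which families satisfy (\ref{ineq}). We also do not know the least favorable LD for the mean scan $\max_I(\sum_{j\in I}U_j)^2/\operatorname{var}(\sum_{j\in I}U_j)$. In terms of partial sums, this is the generalized Tukey conjecture on pairwise comparisons of correlated means. Hayter (1984) proved the case of independent means.

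\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Anderson, T. W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.} 6, 170--176.
\item Assouline, R., Chor, A. and Sadovsky, S. (2024). A refinement of the \v{S}id\'ak--Khatri inequality and a strong Gaussian correlation conjecture. arXiv:2407.15684.
\item Baron, M. and Malov, S. V. (2025). Practical properties of the CUSUM process. arXiv:2502.09185.
\item Brouwer, A. E. and Kolen, A. (1980). A super-balanced hypergraph has a nest point. Report ZW 146, Mathematisch Centrum, Amsterdam.
\item Cai, T. T. and Yuan, M. (2014). Rate-optimal detection of very short signal segments. arXiv:1407.2812.
\item Courtade, T. A. (2026). Convex-order minorants and Gaussian correlation inequalities. arXiv:2612.29273.
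\item D\"umbgen, L. and Spokoiny, V. G. (2001). Multiscale testing of qualitative hypotheses. \emph{Ann. Statist.} 29, 124--152.
\item Hayter, A. J. (1984). A proof of the conjecture that the Tukey--Kramer multiple comparisons procedure is conservative. \emph{Ann. Statist.} 12, 61--75.
\item Jeng, X. J., Cai, T. T. and Li, H. (2010). Optimal sparse segment identification with application in copy number variation analysis. \emph{J. Amer. Statist. Assoc.} 105, 1156--1166.
\item Jin, J., Ke, Z. T. and Wang, J. (2026). Applications of Royen's Gaussian correlation inequality in high-dimensional testing. arXiv:2610.15188.
\item Jogdeo, K. (1970). A simple proof of an inequality for multivariate normal probabilities of rectangles. \emph{Ann. Math. Statist.} 41, 1357--1359.
\item Khatri, C. G. (1967). On certain inequalities for normal distributions and their applications to simultaneous confidence bounds. \emph{Ann. Math. Statist.} 38, 1853--1867.
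\item Laurent, B. and Massart, P. (2000). Adaptive estimation of a quadratic functional by model selection. \emph{Ann. Statist.} 28, 1302--1338.
\item Li, Z., Liu, Y. and Lin, X. (2017). Simultaneous detection of signal regions using quadratic scan statistics with applications in whole genome association studies. arXiv:1710.05021.
\item Lorden, G. (1971). Procedures for reacting to a change in distribution. \emph{Ann. Math. Statist.} 42, 1897--1908.
\item Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34, 335--343.
\item Royen, T. (2014). A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. \emph{Far East J. Theor. Stat.} 48, 139--145.
\item \v{S}id\'ak, Z. (1967). Rectangular confidence regions for the means of multivariate normal distributions. \emph{J. Amer. Statist. Assoc.} 62, 626--633.
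\item \v{S}id\'ak, Z. (1968). On multivariate normal probabilities of rectangles: their dependence on correlations. \emph{Ann. Math. Statist.} 39, 1425--1434.
\item Siegmund, D. (1985). \emph{Sequential Analysis: Tests and Confidence Intervals}. Springer.
\item Zhang, W., Wang, F. and Yao, F. (2023). Fast signal region detection with application to whole genome association studies. arXiv:2305.08172.
\end{list}}

\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix}

We begin with two known results. We also use the theorem of Pr\'ekopa (1973) that integrating a log-concave function over some of its variables gives a log-concave function. Call $f:\R^N\to[0,\infty)$ \emph{regular} if it is even, log-concave and twice continuously differentiable, and if $f$ and its first two derivatives are bounded.

\begin{lemma}[Differential form of Anderson's inequality]\label{anderson}
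If $f$ is regular and $G\ge0$ is even, log-concave and integrable, then $\int G(x)\nabla^2f(x)\,dx$ is negative semidefinite.
\end{lemma}

\begin{proof}
The function $u\mapsto\int G(x)f(x+u)\,dx$ is even, and it is log-concave by Pr\'ekopa's theorem. It therefore has a maximum at $u=0$. The stated matrix is its Hessian there.
\end{proof}

\begin{lemma}[Laurent and Massart 2000, Lemma 1]\label{lm}
For $m\ge1$ and $x>0$,
\[
\P(\chi^2_m\ge m+2\sqrt{mx}+2x)\le e^{-x},\qquad \P(\chi^2_m\le m-2\sqrt{mx})\le e^{-x}.
\]
\end{lemma}

\subsection*{Independence Is Least Favorable}

The next lemma is the main step. It describes the effect of rotating a nested system of cylinders.

\begin{lemma}\label{flag}
Let $O(\tau)$ be a continuously differentiable curve of $N\times N$ orthogonal matrices. Let $\Pi_k(\tau)$ be the orthogonal projection onto the span of its first $k$ columns. Let $f$ be regular, let $t_1,\dots,t_N\in(0,\infty]$, let $Z$ be standard normal in $\R^N$, and put
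\[
F(\tau)=\E\Big[f(Z)\prod_{k=1}^N\one\{\|\Pi_k(\tau)Z\|^2\le t_k\}\Big].
\]
There are even, log-concave, integrable functions $G_1,\dots,G_N\ge0$ such that
\begin{equation}\label{identity}
F'(\tau)=\frac12\sum_{k=1}^N\tr\{\Pi_k'(\tau)C_k(\tau)\},\qquad
C_k(\tau)=-\int G_k(z)\,(\nabla^2f)(O(\tau)z)\,dz .
\end{equation}
Each $C_k(\tau)$ is positive semidefinite.
\end{lemma}

\begin{proof}
For $z\in\R^N$, let $s_k=z_1^2+\dots+z_k^2$ and
\[
g(z)=(2\pi)^{-N/2}e^{-s_N/2}\prod_{m=1}^N\one\{s_m\le t_m\}.
\]
Then $F(\tau)=\int f(O(\tau)z)g(z)\,dz$. Define
\[
\Delta_k=\min_{k\le m\le N}(t_m-s_m),\qquad \Delta_{N+1}=\infty,
\]
and, with the convention $e^{-\infty}=0$,
\[
H_k=g\,(1-e^{-\Delta_k/2}),\qquad G_k=H_{k+1}-H_k .
\]
Since $0\le\Delta_k\le\Delta_{k+1}$ wherever $g>0$, we have $0\le H_1\le\dots\le H_{N+1}=g$. Thus $0\le G_k\le g$, and
\begin{equation}\label{telescope}
H_k=g-\sum_{m=k}^NG_m .
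\end{equation}

\emph{Step 1: $H_k$ is a Stein kernel for the coordinate $z_k$.} Fix all other coordinates. Then $\Delta_k=\rho-z_k^2$, where $\rho$ does not depend on $z_k$. For a factor $c\ge0$ that also does not depend on $z_k$,
\[
g=c\,e^{-z_k^2/2}\one\{z_k^2\le\rho\},\qquad H_k=c\,(e^{-z_k^2/2}-e^{-\rho/2})_+ .
\]
So $H_k$ is absolutely continuous in $z_k$, vanishes at infinity, and has derivative $-z_kg$. For bounded $\psi$ with bounded continuous gradient, integration by parts gives
\begin{equation}\label{stein}
\int z_k\,\psi\,g\,dz=\int H_k\,\partial_k\psi\,dz .
\end{equation}

\emph{Step 2: $G_k$ is even and log-concave.} If $t_k=\infty$, then $\Delta_k=\Delta_{k+1}$ and $G_k=0$. Otherwise let
\[
\omega_k=\Delta_{k+1}-(t_k-s_k)=\min_{m>k}\Big(t_m-t_k-\sum_{k<i\le m}z_i^2\Big).
\]
This function is even and concave, or is identically $+\infty$. Because $\Delta_k=\min(t_k-s_k,\Delta_{k+1})$,
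\[
G_k=g\,(e^{-\Delta_k/2}-e^{-\Delta_{k+1}/2})=g\,e^{-(t_k-s_k)/2}\,(1-e^{-\omega_k/2})_+ .
\]
If $s_k\le t_k$ and $\omega_k>0$, the constraints $s_m\le t_m$ for $m>k$ hold automatically. Therefore
\[
G_k=(2\pi)^{-N/2}e^{-t_k/2}\;\exp\Big(-\frac12\sum_{i>k}z_i^2\Big)\;(1-e^{-\omega_k/2})_+\;\prod_{m\le k}\one\{s_m\le t_m\}.
\]
The function $1-e^{-\omega_k/2}$ is concave, so its positive part is log-concave. The other factors are also log-concave, and all are even. Lemma \ref{anderson}, applied to $x\mapsto G_k(O(\tau)^Tx)$, now shows that $C_k(\tau)$ is positive semidefinite.

\emph{Step 3: differentiation.} Fix $\tau$. Let $\tilde f(z)=f(Oz)$ and $\Omega=O^TO'$, which is skew-symmetric. Differentiating under the integral and using (\ref{stein}),
\[
F'=\int\langle\nabla\tilde f,\Omega z\rangle\,g\,dz
=\sum_{i,k}\Omega_{ik}\int H_k\,\partial_k\partial_i\tilde f\,dz .
\]
Substitute (\ref{telescope}). The term containing $g$ vanishes, since $\Omega$ is skew-symmetric and $\nabla^2\tilde f$ is symmetric. If $J_m$ denotes the projection onto the first $m$ coordinates, what remains is
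\[
F'=-\sum_{m=1}^N\int G_m\tr(\Omega J_m\nabla^2\tilde f)\,dz .
\]
Finally, $\Pi_m=OJ_mO^T$ gives $\Pi_m'=O\{\Omega J_m+(\Omega J_m)^T\}O^T$. Also $\nabla^2\tilde f(z)=O^T(\nabla^2f)(Oz)\,O$. Hence
\[
\tr(\Omega J_m\nabla^2\tilde f)=\tfrac12\tr\{\Pi_m'\,(\nabla^2f)(Oz)\},
\]
which proves (\ref{identity}).
\end{proof}

We use this identity to make one variant independent of the others. Write $P_V$ for the orthogonal projection onto a subspace $V$.

\begin{lemma}\label{onestep}
Let $X$ be standard normal in $\R^n$, and let $\xi\sim N(0,1)$ be independent of $X$. Let $K\subseteq\R^n$ be closed, convex and symmetric about the origin, and let $a\in\R^n$. Let $V_0\subset V_1\subset\dots\subset V_n$ be subspaces with $\dim V_k=k$, and let $t_0,\dots,t_n\in(0,\infty]$. Then
\[
\P\{X\in K,\ \|P_{V_k+\R a}X\|^2\le t_k\text{ for all }k\}
\ \ge\ \P\{X\in K,\ \|P_{V_k}X\|^2+\xi^2\le t_k\text{ for all }k\}.
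\]
\end{lemma}

\begin{proof}
Add a unit vector $e$ orthogonal to $\R^n$, so that $Z=X+\xi e$ is standard normal in $\R^{n+1}$. Choose $b_1,\dots,b_n$ such that $b_1,\dots,b_k$ span $V_k$ for each $k$. For $\tau>0$, the vectors $a+\tau e,b_1,\dots,b_n$ are linearly independent. Applying the Gram--Schmidt process to them gives a smooth curve $O(\tau)$ of orthogonal matrices. Its first $k+1$ columns span $V_k+\R(a+\tau e)$. With $r_k=a-P_{V_k}a$,
\begin{equation}\label{proj}
\Pi_{k+1}(\tau)=P_{V_k}+\frac{(r_k+\tau e)(r_k+\tau e)^T}{\|r_k\|^2+\tau^2},\qquad k=0,\dots,n.
\end{equation}

For $\sigma>0$, $x\in\R^n$ and $s\in\R$, let $f(x+se)=\P(x+\sigma X\in K)$. This function is regular, by Pr\'ekopa's theorem and the smoothness of the Gaussian density. Apply Lemma \ref{flag} with $N=n+1$, assigning the threshold $t_k$ to $\Pi_{k+1}$. Since $f$ is constant in the direction $e$, we have $C_{k+1}e=0$. Differentiating (\ref{proj}) and substituting in (\ref{identity}) therefore gives
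\[
F'(\tau)=-\tau\sum_{k=0}^n\frac{r_k^TC_{k+1}(\tau)\,r_k}{(\|r_k\|^2+\tau^2)^2}\le0 .
\]

As $\tau\to\infty$, the variable $\|\Pi_{k+1}(\tau)Z\|^2$ converges to $\|P_{V_k}X\|^2+\xi^2$. As $\tau\downarrow0$, it converges to $\|P_{V_k+\R a}X\|^2$ if $r_k\ne0$, and to $\|P_{V_k+\R a}X\|^2+\xi^2$ if $r_k=0$. Each limit has the $\chi^2_{k+1}$ law, which has no atoms. By dominated convergence,
\begin{align*}
\E\Big[f(X)\prod_k\one\{\|P_{V_k+\R a}X\|^2\le t_k\}\Big]
&\ge F(0+)\ge F(\infty)\\
&=\E\Big[f(X)\prod_k\one\{\|P_{V_k}X\|^2+\xi^2\le t_k\}\Big].
\end{align*}
Now let $\sigma\downarrow0$. Then $f\to\one_K$ outside the boundary of $K$, which has Lebesgue measure zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may write $U_j-\mu_j=\langle a_j,X\rangle$, where $X$ is standard normal in $\R^n$ and the vectors $a_j$ have Gram matrix $\Sigma$. Let $V(I)$ be the span of $\{a_j:j\in I\}$. Then $T^0(I)=\|P_{V(I)}X\|^2$.

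We use induction on $p$. We allow $\mathcal F$ to contain repeated sets with different thresholds, and to contain the empty set, with $T^0(\emptyset)=S(\emptyset)=0$. The case $p=0$ is trivial. For $p\ge1$, we may assume that all $t_I\ge0$ and that $t_I>0$ for nonempty $I$, since otherwise the right side of (\ref{ineq}) is zero.

The set
\[
K=\{x:\|P_{V(I)}x\|^2\le t_I\text{ for all }I\in\mathcal F\text{ with }p\notin I\}
\]
is closed, convex and symmetric. By (A), the subspaces $V(I\setminus\{p\})$ with $p\in I\in\mathcal F$ are nested. Extend them to a chain $V_0\subset\dots\subset V_n$ with $\dim V_k=k$. Assign to $V_k$ the smallest $t_I$ for which $p\in I$ and $V(I\setminus\{p\})=V_k$, or $\infty$ if there is none. Lemma \ref{onestep} with $a=a_p$ gives
\[
\P\{T^0(I)\le t_I\text{ for all }I\}\ \ge\ \P\big\{T^0(I\setminus\{p\})\le t_I-\xi_p^2\,\one\{p\in I\}\text{ for all }I\big\},
\]
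where $\xi_p$ is independent of $X$.

The family $\{I\setminus\{p\}:I\in\mathcal F\}$ satisfies (A) on $\{1,\dots,p-1\}$. Condition on $\xi_p$ and apply the induction hypothesis with the thresholds $t_I-\xi_p^2\one\{p\in I\}$. This replaces $T^0(I\setminus\{p\})$ by $S(I\setminus\{p\})$ and proves (\ref{ineq}). If $\Sigma$ is diagonal and nonsingular, then $T^0(I)=\sum_{j\in I}(U_j-\mu_j)^2/\Sigma_{jj}$, so equality holds.
\end{proof}

\subsection*{Bounds of the Threshold}

\begin{proof}[Proof of Theorem \ref{sandwich}]
The upper bound is Theorem \ref{main} with $t_I=|I|+h\sqrt{2|I|}$.

For the lower bound, let $\mu=0$ and write $U=\Gamma\xi$, where $\Gamma$ is the lower triangular Cholesky factor of $\Sigma$. The Cholesky recursion shows that $\Gamma_{jk}=0$ when $j-k>M$. For a window $I$, let $I'$ be $I$ together with the $m\le M$ existing indices among the $M$ that precede it. Then $T(I)$ is the squared norm of the projection of $\xi$ onto an $|I|$-dimensional subspace of the coordinates in $I'$. Hence $S(I')-T(I)$ and $S(I')-S(I)$ both have the $\chi^2_m$ law, and both vanish if $m=0$. By Lemma \ref{lm},
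\[
S(I)-T(I)\le4\sqrt{Mx}+2x
\]
with probability at least $1-2e^{-x}$. Take $x=3\log p$. There are at most $p^2$ windows, so this holds for all of them with probability at least $1-2/p$. Consequently,
\[
\P\Big\{\max_{L_{\min}\le|I|\le L_{\max}}\frac{S(I)-|I|}{\sqrt{2|I|}}>h_\Sigma(\alpha)+\frac{4\sqrt{Mx}+2x}{\sqrt{2L_{\min}}}\Big\}\le\alpha+\frac2p ,
\]
which gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
We may assume that $\nu\neq0$ and $A=\int D\,d\nu<\infty$. The function $B_\nu(\ell,\cdot)$ is continuous and nondecreasing, is zero at $t=0$, and is unbounded. So $B_\nu(\ell,t)\le b$ is equivalent to $t\le t_\ell$ for some $t_\ell$. By Theorem \ref{main}, it suffices to prove (\ref{bound}) with $S(I)$ in place of $T^0(I)$.

Let $Y_j^v=R_v(1,\xi_j^2)$. Then $\E\exp(Y_j^v)=1$ and $\E Y_j^v=-D(v)$. Put $W_0^v=0$ and $W_j^v=(W_{j-1}^v+Y_j^v)_+$. For every window $I$ ending at $j$, we have $R_v(|I|,S(I))_+\le W_j^v$. Since $\varphi(w_+)\le\varphi(w)$ for all real $w$,
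\[
\E\{\varphi(W_j^v)\mid\xi_1,\dots,\xi_{j-1}\}\le\varphi(W_{j-1}^v)+D(v).
\]
It follows that
\[
Z_j=\int\varphi(W_j^v)\,\nu(dv)+(p-j)A,\qquad 0\le j\le p,
\]
is a nonnegative supermartingale with $Z_0=pA$. Moreover, $B_\nu(|I|,S(I))\le Z_j$ for every window $I$ ending at $j$. The maximal inequality $\P(\max_jZ_j>b)\le pA/b$ completes the proof.
\end{proof}

\subsection*{The Detection Boundary}

We need three elementary bounds, valid for $x\ge0$ and $0\le s\le1$:
\begin{equation}\label{kappa}
\kappa(x)\le\min(x^2/4,\,x/2),\qquad \kappa(sx)\ge s^2\kappa(x),\qquad x\le2\sqrt{\kappa(x)}+2\kappa(x).
\end{equation}
The first two follow from $\kappa(x)=\frac{x^2}{2}\int_0^1\frac{w}{1+wx}\,dw$. For the third, $e^{2y}\ge1+2y+2y^2$ gives $\kappa(2y+2y^2)\ge y^2$ for $y\ge0$, and $\kappa$ is increasing. Below, $c$ and $C$ are positive constants that depend only on $\epsilon$.

\begin{proof}[Proof of Theorem \ref{power}]
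(a) Write $\delta=\delta(I)$. The statistic $T(I)$ has mean $\ell+\delta$ and variance $2\ell+4\delta$. By (\ref{kappa}), $\delta^2\ge4\ell\lambda$ and $\delta\ge2\lambda$. Chebyshev's inequality gives $\{T(I)-\ell\}/\delta\to1$ in probability. Define $x$ by $\ell\kappa(x)=(1+\epsilon/2)\lambda$, and let $t=\ell(1+x)$. By the second bound in (\ref{kappa}), $T(I)\ge t$ with probability tending to one. It remains to show that $B_{\nu_*}(\ell,t)\to\infty$.

We have $R_{1+x}(\ell,t)=\ell\kappa(x)$. As a function of $\theta=1-1/v$, the quantity $R_v(\ell,t)$ is concave and vanishes at $\theta=0$. Define $\eta>0$ by $e^{-\eta}(1+\epsilon/2)=1+\epsilon/4$. If $e^{-\eta}x\le v-1\le x$, then $\theta$ lies between $e^{-\eta}x/(1+x)$ and $x/(1+x)$. For these $v$,
\[
R_v(\ell,t)\ge(1+\epsilon/4)\lambda .
\]
They correspond to $u\in[u_*-\eta,u_*]$, where $e^{2u_*}=px^2=e^\lambda\ell x^2$. By (\ref{kappa}), $4\lambda\le\ell x^2\le C\lambda^2$ for large $p$. So $\eta<u_*\le C\lambda$, and this set of $v$ has $\nu_*$-measure at least $c\lambda^{-4}e^{-\lambda}$. Therefore
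\[
B_{\nu_*}(\ell,t)\ge c\,\lambda^{-4}e^{-\lambda}\,\varphi\{(1+\epsilon/4)\lambda\}\to\infty .
\]

(b) Let $I_1,\dots,I_N$ be the given windows. If $\mu=\Sigma\beta$ with $\beta$ supported on $I_k$, then $\delta(I_k)=\beta^T\Sigma\beta$. The likelihood ratio against $\mu=0$ is $\exp(\beta^TU-\beta^T\Sigma\beta/2)$, which depends only on $U_{I_k}$. For each $k$ we construct a prior on such $\beta$, with mixture likelihood ratio $\Lambda_k$. It will have the following two properties, with probability tending to one under that mixture, uniformly in $k$:
\begin{equation}\label{prior}
\ell\,\kappa(\beta^T\Sigma\beta/\ell)\ge(1-\epsilon)\lambda,\qquad \log\Lambda_k\le(1-\epsilon/4)\lambda .
\end{equation}
By passing to subsequences, we may assume that $\ell$ is constant or that $\ell\to\infty$.

If $\ell$ is constant, take a point mass with $\beta^T\Sigma\beta=(2-\epsilon)\lambda$. Then $\ell\kappa(\beta^T\Sigma\beta/\ell)=(1-\epsilon/2)\lambda-O(\log\lambda)$. Under this alternative, $\log\Lambda_k$ is normal with mean $(1-\epsilon/2)\lambda$ and variance $(2-\epsilon)\lambda$. So (\ref{prior}) holds.

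If $\ell\to\infty$, take $\beta_{I_k}\sim N(0,x\Sigma_{I_k}^{-1})$, where $\ell\kappa(x)=(1-\epsilon/2)\lambda$. Then $\beta^T\Sigma\beta/\ell=x\{1+o_p(1)\}$, and the first property follows from (\ref{kappa}). Here $\log\Lambda_k=R_{1+x}(\ell,T(I_k))$, and $T(I_k)$ has the law of $(1+x)\chi^2_\ell$ under the mixture. Thus $\log\Lambda_k$ has mean $(1-\epsilon/2)\lambda$ and variance $\ell x^2/2$. By (\ref{kappa}), this variance is $O(\lambda+\lambda^2/\ell)=o(\lambda^2)$, which gives the second property.

In both cases let $\Lambda_k'=\Lambda_k\one\{\log\Lambda_k\le(1-\epsilon/4)\lambda\}$. Under $\mu=0$, these variables are independent. Their means tend to one by (\ref{prior}), and their variances are at most $e^{(1-\epsilon/4)\lambda}=o(N)$. Hence $N^{-1}\sum_k\Lambda_k'\to1$ in $L^2$. Also $N^{-1}\sum_k(\Lambda_k-\Lambda_k')\to0$ in $L^1$. So $N^{-1}\sum_k\Lambda_k\to1$ in $L^1$.

When $k$ is drawn uniformly and $\beta$ is drawn from its prior, every level $\alpha$ test therefore has average power at most $\alpha+o(1)$. By the first property in (\ref{prior}), this prior gives probability tending to one to the stated alternatives, and the result follows.
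\end{proof}

\end{document}
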